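# A short real-variable proof of the Badanin–Korotyaev trace formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Badanin–Korotyaev trace formula for $\partial^4+2\partial p\partial+q$ on the unit interval, including its absolute and uniform convergence. An exact identity for squared eigenfunctions reduces the formula to the Fourier series of one explicit function. No contour integrals, resolvent expansions or sharp eigenvalue asymptotics are used. The same identity gives the Dikii–Gelfand trace formulas for all powers of a Dirichlet Sturm–Liouville operator.

## 1. Introduction

Let $W^m$ be the Sobolev space of real functions with $f,f',\dots,f^{(m)}\in L^1(0,1)$, and write $\bar f=\int_0^1f$. For $m\ge1$, the space $W^m$ is closed under products and embeds boundedly in $C^{m-1}[0,1]$. Let $\mu_1\le\mu_2\le\cdots$ be the eigenvalues of the self-adjoint operator in $L^2(0,1)$ given by

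$$
Hy=y''''+2(py')'+qy,\qquad y(0)=y''(0)=y(1)=y''(1)=0 .
$$

**Theorem 1** (Badanin–Korotyaev [1, Theorem 1.1]). *Let $p\in W^4$, $q\in W^2$ and $\bar q=0$. Put $P=\int_0^1(p''+p^2)$ and $V=q-\frac12p''$. Then*

$$
\sum_{n\ge1}\Big(\mu_n-\big((\pi n)^2-\bar p\big)^2+\tfrac12(P+\bar p^{\,2})\Big)
=-\tfrac14\big(P-\bar p^{\,2}+V(0)+V(1)\big). \tag{1}
$$

*The $n$th term is $O(n^{-2})$, uniformly for $(p,q)$ in bounded sets. In particular, the series converges absolutely and uniformly on such sets.*

### Previous work

The only proof of Theorem 1 that I know is the original one. It writes

$$
H=h^2+Q,\qquad Q=q-p''-p^2,
$$

where $h=-\partial^2-p$ has Dirichlet boundary conditions and eigenvalues $\alpha_n$. The perturbation $Q$ is treated by contour integration. The hard part is the regularized sum of the $\alpha_n^2$, for which five terms of a resolvent series are integrated and estimated separately. Convergence comes from two further results: the sharp asymptotics of $\mu_n$ in [2], and the expansion of $\alpha_n$ up to $O(n^{-4})$ in [7].

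Each half has other treatments.

- Nazarov, Stolyarov and Zatitskiy [12] treat perturbations by functions in great generality, using a refined equiconvergence theorem. Their formula does not assert absolute convergence.
- For smooth $p$, sums of powers of $\alpha_n$ go back to Gelfand [8], who expanded the trace of the resolvent, and Dikii [4], who used the zeta function. One can also expand the characteristic function, as Lidskii and Sadovnichii do [11]. Each of these methods needs a high-energy expansion to several orders.

For later fourth order results with other boundary conditions, see Polyakov [13].

### What is new

The contribution is the proof. We switch on the potential with a parameter $t$ and observe that $\frac{d}{dt}\alpha_n^2$ is *exactly* the expectation, in the $n$th eigenfunction, of a bounded function that does not depend on $n$. Summing the $\alpha_n^2$ is therefore no harder than summing the $\alpha_n$. The identity behind this observation also gives the $O(n^{-2})$ bound. The only asymptotic input is the min–max bound $|\alpha_n-(\pi n)^2|\le\|p\|_\infty$.

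Sections 2–4 contain the complete proof. Section 5, which is not needed for Theorem 1, iterates the identity to obtain trace formulas for all powers $h^m$. Badanin and Korotyaev asked for a transparent proof of these formulas [1, Remark 2 after Corollary 1.2].

The individual ingredients are classical. The splitting $H=h^2+Q$ is taken from [1]. Comparing partial traces in two eigenbases is Dikii's idea [3], and Freitas and Kennedy [6] combine it with the variational principle. Lemma 2 below is a quantitative statement of a well-known kind; see the survey [15]. Identity (5) is an integrated form of the equation for squared solutions that underlies the Lenard recursion; see [9].

### Conventions and standard facts

All $O$-constants, and all thresholds in "for large $n$", depend only on upper bounds for the Sobolev norms of the functions involved. We use four textbook facts. In the first two, $A$ is self-adjoint and bounded below, with compact resolvent and eigenvalues $a_1\le a_2\le\cdots$.

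- **Min–max.** Adding a bounded self-adjoint operator $B$ to $A$ moves each $a_n$ by at most $\|B\|$.
- **Ky Fan's inequality** [5]. If $v_1,\dots,v_N$ are orthonormal and lie in the domain of $A$, then $\sum_{n\le N}a_n\le\sum_{n\le N}(Av_n,v_n)$.
- **First-order perturbation** [14, Chapter 2]. For bounded real $w,u$, the $n$th Dirichlet eigenvalue of $-\partial^2-w-tu$ is simple and analytic in $t\in\mathbb R$. Its derivative is $-\int_0^1u\psi^2$, where $\psi$ is the real normalized eigenfunction.
- **Dirichlet's theorem.** If $f\in C^1[0,1]$, then $\bar f+2\sum_{n\ge1}\int_0^1f\cos2\pi nx\,dx=\frac12(f(0)+f(1))$.

Since $2\sin^2\pi nx=1-\cos2\pi nx$, the last fact says that

$$
\sum_{n\ge1}\Big(\int_0^12f\sin^2\pi nx\,dx-\bar f\Big)=\tau(f),
\qquad\text{where}\quad \tau(f):=\frac{\bar f}2-\frac{f(0)+f(1)}4. \tag{2}
$$

## 2. Bounded perturbations

**Lemma 2.** *Let $A,B$ be as above. Let $e_n$ and $v_n$ be orthonormal eigenbases of $A$ and $A+B$, with nondecreasing eigenvalues $a_n$ and $b_n$. Suppose that $a_{N+1}-a_N>2\|B\|$, and put $\varepsilon_N=\sum_{n\le N}(a_{N+1}-a_n)^{-1}$. Then, for every bounded operator $F$,*

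$$
\Big|\sum_{n\le N}\big((Fv_n,v_n)-(Fe_n,e_n)\big)\Big|\le4\|F\|\,\|B\|\,\varepsilon_N . \tag{3}
$$

*Moreover,*

$$
\Big|\sum_{n\le N}\big(b_n-a_n-(Be_n,e_n)\big)\Big|\le4\|B\|^2\varepsilon_N . \tag{4}
$$

*Proof.* Let $\Pi$ and $\Pi'$ be the orthogonal projections onto the spans of $e_1,\dots,e_N$ and $v_1,\dots,v_N$. For $n\le N$, the equations $(A-b_n)v_n=-Bv_n$ and $(A+B-a_n)e_n=Be_n$ give

$$
\|(1-\Pi)v_n\|\le\frac{\|B\|}{a_{N+1}-b_n},\qquad
\|(1-\Pi')e_n\|\le\frac{\|B\|}{b_{N+1}-a_n}.
$$

By min–max, both denominators are at least $\frac12(a_{N+1}-a_n)$. Since $\Pi'-\Pi=(1-\Pi)\Pi'-\Pi(1-\Pi')$, the sum in (3) equals

$$
\operatorname{Tr}F(\Pi'-\Pi)=\sum_{n\le N}\big(F(1-\Pi)v_n,v_n\big)-\sum_{n\le N}\big(Fe_n,(1-\Pi')e_n\big).
$$

This proves (3). Ky Fan's inequality, applied to $A$ with the $v_n$ and to $A+B$ with the $e_n$, gives

$$
\sum_{n\le N}(Bv_n,v_n)\le\sum_{n\le N}(b_n-a_n)\le\sum_{n\le N}(Be_n,e_n).
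$$

So (4) follows from (3) with $F=B$. ∎

## 3. Squared eigenfunctions

For a sequence $x_n$ and a function $f\in W^2$, write

$$
x_n\simeq f\qquad\text{if}\qquad x_n-\bar f=O(n^{-2})\quad\text{and}\quad\sum_{n\ge1}(x_n-\bar f)=\tau(f).
$$

Such relations can be added, because $\bar f$ and $\tau(f)$ are linear in $f$.

**Lemma 3.** *Let $w,f\in W^2$. Let $\alpha_n$ and $\psi_n$ be the Dirichlet eigenvalues and real normalized eigenfunctions of $-\partial^2-w$, and write $\langle f\rangle_n=\int_0^1f\psi_n^2$. Then*

$$
\alpha_n\big(\langle f\rangle_n-\bar f\big)=\langle L_wf\rangle_n,
\qquad L_wf:=-\tfrac14f''-w(f-\bar f)-\tfrac12w'\int_0^x(f-\bar f), \tag{5}
$$

*and*

$$
\langle f\rangle_n\simeq f. \tag{6}
$$

*Proof.* Drop the index $n$ and put $E=(\psi')^2+(\alpha+w)\psi^2$. The equation $\psi''=-(\alpha+w)\psi$ gives

$$
E'=w'\psi^2,\qquad (\psi^2)''+4(\alpha+w)\psi^2=2E .
$$

Multiply the second identity by $f-\bar f=G'$, where $G(x)=\int_0^x(f-\bar f)$, and integrate by parts. There are no boundary terms, because $\psi^2$, $(\psi^2)'$ and $G$ vanish at both endpoints. We obtain

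$$
\int_0^1\big(f''+4(\alpha+w)(f-\bar f)\big)\psi^2=-2\int_0^1Gw'\psi^2,
$$

which is (5).

Next, $\int_0^1(\psi')^2=\int_0^1(\alpha+w)\psi^2$. Hence, at every point of $[0,1]$,

$$
(\alpha-\|w\|_\infty)\psi^2\le E\le\int_0^1E+\int_0^1|E'|\le2\alpha+2\|w\|_\infty+\|w'\|_\infty .
$$

By min–max, $\alpha_n=(\pi n)^2+O(1)$. So for large $n$ we have $\psi_n^2\le3$, and (5) gives

$$
|\langle f\rangle_n-\bar f|\le3\|L_wf\|_{L^1}/\alpha_n=O(n^{-2}).
$$

For the remaining $n$, the left side is at most $2\|f\|_\infty$.

Finally, apply (3) with $A=-\partial^2$, $B=-w$ and $F=f$. Here $a_n=(\pi n)^2$ and $e_n=\sqrt2\sin\pi nx$. The gap condition holds for large $N$, and

$$
\varepsilon_N\le\frac1N\sum_{n\le N}\frac1{N+1-n}\longrightarrow0 .
$$

Thus $\sum_n(\langle f\rangle_n-\bar f)$ equals the sum in (2), which is $\tau(f)$. ∎

## 4. Proof of Theorem 1

Put

$$
u=p-\bar p,\qquad g(x)=\int_0^xu,\qquad w_t=\bar p+tu\quad(0\le t\le1).
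$$

Let $\alpha_n(t)$ and $\langle\,\cdot\,\rangle_{n,t}$ be as in Lemma 3 with $w=w_t$. Then $\alpha_n(0)=(\pi n)^2-\bar p$, and $\alpha_n:=\alpha_n(1)$ is the $n$th eigenvalue of the Dirichlet operator $h=-\partial^2-p$.

**Step 1: the operator $h^2$.** Since $\bar u=0$, first-order perturbation and (5) give

$$
\frac d{dt}\alpha_n(t)^2=-2\alpha_n(t)\langle u\rangle_{n,t}=\langle K_t\rangle_{n,t},
$$

where

$$
K_t=-2L_{w_t}u=\tfrac12p''+2\bar pu+t(2u^2+p'g).
$$

As $p\in W^4$, both $w_t$ and $K_t$ stay bounded in $W^2$. By (6), $\langle K_t\rangle_{n,t}\simeq K_t$, with an $O(n^{-2})$ bound that is uniform in $t$. We may therefore integrate this relation over $0\le t\le1$, term by term. Using $2\bar pu+u^2=p^2-\bar p^{\,2}$, we get

$$
\alpha_n^2-\big((\pi n)^2-\bar p\big)^2\ \simeq\ \int_0^1K_t\,dt=\tfrac12p''+p^2-\bar p^{\,2}+\tfrac12p'g. \tag{7}
$$

**Step 2: from $h^2$ to $H$.** We have $h^2y=y''''+2(py')'+(p''+p^2)y$. The boundary conditions $y=hy=0$ of $h^2$ are equivalent to $y=y''=0$. Hence $H=h^2+Q$, where $Q=q-p''-p^2\in W^2$ is a bounded function.

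Since $\alpha_n=(\pi n)^2+O(1)$, for large $N$ we have

$$
\alpha_m^2-\alpha_n^2\ge N^3\qquad\text{whenever } n\le N<m.
$$

Thus $\alpha_1^2,\dots,\alpha_N^2$ are, in some order, the $N$ lowest eigenvalues of $h^2$. Lemma 2 applies to $A=h^2$ and $B=Q$, with $\varepsilon_N\le N^{-2}$. By (4),

$$
\sum_{n\le N}\big(\mu_n-\alpha_n^2-\langle Q\rangle_{n,1}\big)=O(N^{-2}).
$$

For the remaining $N$ the sum is $O(1)$ by min–max, so this estimate holds for all $N$. Letting $N\to\infty$ shows that the series has sum zero. Subtracting consecutive partial sums shows that its terms are $O(n^{-2})$. Since $\langle Q\rangle_{n,1}\simeq Q$ by (6), we conclude that

$$
\mu_n-\alpha_n^2\ \simeq\ q-p''-p^2. \tag{8}
$$

**Step 3: the constants.** Adding (7) and (8) gives

$$
\mu_n-\big((\pi n)^2-\bar p\big)^2\ \simeq\ U,\qquad U:=V-\bar p^{\,2}+\tfrac12p'g. \tag{9}
$$

Because $g(0)=g(1)=0$, we have $U=V-\bar p^{\,2}$ at both endpoints, and

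$$
\int_0^1p'g=-\int_0^1pu=\bar p^{\,2}-\int_0^1p^2 .
$$

Together with $\bar q=0$, this gives

$$
\bar U=-\tfrac12(P+\bar p^{\,2}),\qquad
\tau(U)=-\tfrac14\big(P-\bar p^{\,2}+V(0)+V(1)\big).
$$

By the definition of $\simeq$, relation (9) is exactly formula (1) together with the uniform $O(n^{-2})$ bound on its terms. ∎

## 5. A by-product: all powers of $h$

Let $m\ge1$ and $p\in W^{2m}$, and keep the notation $u$, $w_t$, $\alpha_n(t)$ of Section 4. For $0\le j\le m-1$ put

$$
f_j(t)=L_{w_t}^{\,j}u,\qquad c_j(t)=\overline{f_j(t)}.
$$

Each application of $L_{w_t}$ costs two derivatives, so $f_j(t)$ is a polynomial in $t$ with coefficients in $W^{2m-2j}\subset W^2$. Define polynomials $A_k(t,z)$ and $S_k(t)$ by $A_0=1$, $S_0=0$ and, for $1\le k\le m$,

$$
A_k(t,z)=z^k-k\int_0^t\sum_{j=1}^{k-1}c_j(s)A_{k-1-j}(s,z)\,ds,
$$

$$
S_k(t)=-k\int_0^t\Big(\tau\big(f_{k-1}(s)\big)+\sum_{j=1}^{k-1}c_j(s)S_{k-1-j}(s)\Big)ds .
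$$

These are computed from $p$ alone, without spectral data.

**Theorem 4.** *For $p\in W^{2m}$,*

$$
\sum_{n\ge1}\Big(\alpha_n^m-A_m\big(1,(\pi n)^2-\bar p\big)\Big)=S_m(1).
$$

*The terms are $O(n^{-2})$, uniformly on bounded subsets of $W^{2m}$.*

*Proof.* Put $\delta_{j,n}(t)=\langle f_j(t)\rangle_{n,t}-c_j(t)$. Since $c_0=0$, first-order perturbation gives $\frac d{dt}\alpha_n(t)=-\delta_{0,n}$. Identity (5) gives $\alpha_n(t)\delta_{j,n}=c_{j+1}+\delta_{j+1,n}$ for $j\le m-2$. Hence, for $1\le k\le m$,

$$
\frac d{dt}\alpha_n(t)^k=-k\Big(\delta_{k-1,n}+\sum_{j=1}^{k-1}c_j\,\alpha_n(t)^{k-1-j}\Big).
$$

The differences $d_{k,n}(t)=\alpha_n(t)^k-A_k(t,\alpha_n(0))$ therefore satisfy $d_{0,n}=0$ and

$$
d_{k,n}(t)=-k\int_0^t\Big(\delta_{k-1,n}(s)+\sum_{j=1}^{k-1}c_j(s)\,d_{k-1-j,n}(s)\Big)ds .
$$

By (6), $\delta_{k-1,n}(s)=O(n^{-2})$ uniformly in $s\in[0,1]$, and $\sum_n\delta_{k-1,n}(s)=\tau(f_{k-1}(s))$. Induction on $k$ now gives $d_{k,n}(t)=O(n^{-2})$ uniformly in $t\in[0,1]$, and $\sum_nd_{k,n}(t)=S_k(t)$. Take $k=m$ and $t=1$. ∎

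For $m=1$ this is the Gelfand–Levitan formula [10]:

$$
\sum_{n\ge1}\big(\alpha_n-(\pi n)^2+\bar p\big)=\frac{p(0)+p(1)}4-\frac{\bar p}2 .
$$

For $m=2$ it is relation (7), which is the Dikii–Gelfand formula in the form of [1, Corollary 1.2]:

$$
\sum_{n\ge1}\Big(\alpha_n^2-\big((\pi n)^2-\bar p\big)^2-\frac{P-\bar p^{\,2}}2\Big)
=\frac{P+\bar p^{\,2}}4-\frac{p(0)^2+p(1)^2}4-\frac{p''(0)+p''(1)}8 .
$$

Formulas for polynomials in $h$ follow by linearity. No conditions on $p$ at the endpoints are needed.
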